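\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\def\E{{\mathbf E}}
\def\P{{\mathbf P}}
\def\T{{\mathcal T}}
\def\CC{{\mathcal C}}
\def\TT{{\mathbf T}}
\def\Zt{\widetilde{Z}}
\def\eps{\varepsilon}
\def\dK{d_{\mathrm K}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Critical Percolation and the Incipient Infinite Cluster on Galton-Watson Trees with Finite Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quenched critical percolation on a supercritical Galton-Watson tree, assuming only that the offspring variable $Z$ has finite mean. For almost every infinite tree, we find the exact asymptotics of the probability of reaching depth $n$. We show that the conditioned number of cluster vertices at depth $n$ is close in total variation to its annealed counterpart at an explicit smaller depth, and we construct the incipient infinite cluster (IIC). We then determine exactly when the quenched and annealed models agree. The survival probabilities are comparable if and only if $\E[Z\log^+Z]<\infty$. The generation sizes of the two IICs have asymptotically the same law if and only if $\E[Z;Z>x]=o(1/\log x)$. For the conditioned generation sizes the criterion is weaker still, but it can fail. Earlier quenched limit theorems required finite variance or a stable tail of index greater than one, and gave weak convergence.
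\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\TT$ be a Galton-Watson tree whose offspring variable $Z$ has generating function $\phi$ and mean $\mu\in(1,\infty)$. Keep each edge independently with probability $p_c:=1/\mu$. By a theorem of Lyons \cite{lyons}, this is the critical parameter for almost every infinite $\TT$. Write $\CC$ for the cluster of the root and $Y_n$ for the set of its vertices at depth $n$. The cluster may be studied under the \emph{annealed} measure $\P$, which averages over the tree, or under the \emph{quenched} measure $\P_\TT:=\P[\,\cdot\mid\TT]$.

We are concerned with the survival probability, the conditioned generation size, and the generation size of the \emph{incipient infinite cluster} (IIC) of Kesten \cite{kesten}. Their annealed versions are
\begin{gather*}
q_n:=\P[|Y_n|>0],\qquad \nu_n(r):=\P\big[|Y_n|=r\bigm| |Y_n|>0\big],\\
\rho_n(r):=\lim_{M\to\infty}\P\big[|Y_n|=r\bigm| |Y_M|>0\big]=r\,\P[|Y_n|=r].
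\end{gather*}
Let $q_n^\TT$, $\nu_n^\TT$ and $\rho_n^\TT$ denote the corresponding probability, conditional law and limit (when it exists) under $\P_\TT$.

Under $\P$, the sequence $|Y_n|$ is a critical branching process with offspring variable $\Zt:=\Bin(Z,p_c)$. Its asymptotics are due to Kesten, Ney and Spitzer \cite{kns} for finite variance, to Slack \cite{slack} for stable tails, and to Nagaev and Wachtel \cite{nw} for a class of laws with no moment of order above one. The quenched problem was first treated by Michelen \cite{michelen}, for $Z$ with all moments finite, and his theorem was extended by Archer and Vogel \cite{av}. To state their result, let $Z_n$ be the number of vertices of $\TT$ at depth $n$, let $W_n:=Z_n/\mu^n$, and let $W:=\lim W_n$.

\begin{thm}[\cite{michelen,av}]\label{thm:known}
Suppose that $Z\ge1$, and that either $\E[Z^2]<\infty$, in which case put $\alpha=2$, or $\P[Z\ge x]\sim cx^{-\alpha}$ with $\alpha\in(1,2)$. Then for a.e.\ $\TT$ we have $q_n^\TT/q_n\to W$, and after rescaling by $n^{1/(\alpha-1)}$ the laws $\nu_n^\TT$ and $\rho_n^\TT$ have the same weak limits as $\nu_n$ and $\rho_n$.
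\end{thm}

Archer and Vogel remark that their proofs also allow slowly varying corrections to the tail. Under the hypotheses of Theorem \ref{thm:known} they obtain a scaling limit for the process of generation sizes, and Archer and Lions \cite{al} obtain one for the cluster as a metric space. Ayuso Ventura and Berger \cite{avb} estimate connection probabilities in the more general random cluster model. All of these works use a finite moment of some order greater than one, and all work with trees without leaves.

We remove every assumption other than $1<\mu<\infty$ from Theorem \ref{thm:known}. In this generality there need not be any limit law, so we compare the quenched and annealed laws directly, in the norm $\norm{\nu}:=\sum_r|\nu(r)|$. Also, by the Kesten-Stigum theorem \cite{ks,lpp}, $W$ is positive on almost every infinite tree if
\begin{equation}\label{A}
\E[Z\log^+Z]<\infty,\tag{A}
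\end{equation}
and vanishes almost surely otherwise. We therefore use the Seneta-Heyde normalization.

\begin{thm}[{\cite{seneta,heyde}; see \cite[Section I.10]{an}}]\label{thm:SH}
Fix $x_0$ with $\P[\TT\text{ is finite}]<x_0<1$, and set $x_{n+1}:=\phi^{-1}(x_n)$ and $c_n:=1/(1-x_n)$. Then $Z_n/c_n$ converges almost surely to a finite random variable $V$, which is positive for a.e.\ infinite $\TT$.
\end{thm}

For large $n$, define the deterministic quantities
\begin{equation}\label{eq:m}
m=m(n):=\max\{k\le n: c_kq_{n-k}\le1\},\qquad a_n:=c_m\mu^{-m}q_{n-m}.
\end{equation}
For $s\in(0,1]$ put
\[
g(s):=1-\phi(1-p_cs),\qquad \eps(s):=1-\frac{g(s)}{s}.
\]
Besides \eqref{A}, two conditions on $Z$ will appear:
\begin{align}
\eps\big(s^{1+\eps(s)}\big)&\sim\eps(s)&&\text{as }s\to0,\tag{B}\label{B}\\
\E[Z;Z>x]&=o(1/\log x)&&\text{as }x\to\infty.\tag{C}\label{C}
\end{align}
They satisfy \eqref{A} $\Rightarrow$ \eqref{C} $\Rightarrow$ \eqref{B}. Here is the main result.

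\begin{thm}\label{thm:main}
Let $Z$ take values in $\{0,1,2,\ldots\}$, with $1<\E[Z]<\infty$. Then for a.e.\ infinite $\TT$ the following hold.
\begin{enumerate}
\item[$(a)$] $q_n^\TT/a_n\to V$. Moreover $q_n^\TT/q_n\to W$, and this limit is positive if and only if \eqref{A} holds.
\item[$(b)$] $\norm{\nu_n^\TT-\nu_{n-m(n)}}\to0$. Moreover $\norm{\nu_n^\TT-\nu_n}\to0$ if and only if \eqref{B} holds.
\item[$(c)$] The quenched IIC exists. Moreover $\norm{\rho_n^\TT-\rho_n}\to0$ if and only if \eqref{C} holds.
\end{enumerate}
If \eqref{B} or \eqref{C} fails, then even the Kolmogorov distance between the corresponding quenched and annealed laws does not tend to zero.
\end{thm}

Thus, under \eqref{A} alone, every limit theorem for $\nu_n$ or $\rho_n$ holds in quenched form, whether its normalization is linear or not. This contains Theorem \ref{thm:known}, and the convergence in total variation strengthens it even for bounded $Z$. For finite variance we also obtain the rate $O(n^{-1}\log^2n)$ for $q_n^\TT/q_n-W$ and for $\norm{\nu_n^\TT-\nu_n}$; see Proposition \ref{pr:rate}.

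The delay $m(n)$ has a simple interpretation. Well before depth $m$, the tree has so few vertices that two of them are unlikely to be joined to depth $n$ through their own subtrees. Well after depth $m$, it has so many that averaging over them is as good as averaging over $\TT$. The annealed cluster, on the other hand, may use vertices of very large degree close to the root, and a typical tree has none. Conditions \eqref{A}, \eqref{B} and \eqref{C} say when these vertices are negligible for each of our three quantities.

Parts $(a)$, $(b)$ and $(c)$ are proven in Theorem \ref{thm:surv}, Theorem \ref{thm:cond}, and Lemma \ref{lem:constr} with Theorem \ref{thm:IIC}. The idea of cutting the tree at a level where a single vertex carries the connection comes from \cite{michelen}, and the use of monotonicity to reduce to a sparse set of parameters comes from \cite{av}. Martingales obtained by revealing $\TT$ one level at a time are used for the moments of $|Y_n|$ in \cite{mpr,michelen}. The new ingredient is a bound on the martingale formed by the whole law of $|Y_n|$, for which the mean of $Z$ suffices (Proposition \ref{pr:increments}).

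\begin{remark}
The three conditions are distinct. If $\P[Z>x]\asymp x^{-1}(\log x)^{-1-\gamma}$ with $\gamma>0$, then \eqref{B} holds by Lemma \ref{lem:conditions}, while \eqref{A} and \eqref{C} hold exactly when $\gamma>1$. If $\P[Z>x]\asymp(x\log^2x\log\log x)^{-1}$, then \eqref{C} holds and \eqref{A} does not. Lemma \ref{lem:conditions} also gives a law for which \eqref{B} fails.
\end{remark}

\section{Set-up and notation}

Let $\TT_n$ be the set of vertices at depth $n$, and let $\T_n$ be the $\sigma$-field generated by the tree up to depth $n$; it contains no information on the percolation. For a tree $t$, we write $t[n]$ for its restriction to depth at most $n$. The descendant tree of $v$ is $\TT(v)$, and $V(v)$ is its Seneta-Heyde limit. Note that $\E_\TT[|Y_n|]=W_n$.

We write $\norm{\cdot}_2$ for the $\ell^2$ norm, and $\dK$ for the supremum distance between distribution functions. Markov kernels contract $\norm{\cdot}$, and probability measures satisfy $\norm{\nu-\nu'}=2\norm{(\nu-\nu')^+}$. Constants $c,C$, and those implied by $\asymp$, depend only on the law of $Z$ and on $x_0$. In almost sure statements, $O(\cdot)$ and $o(\cdot)$ may depend on $\TT$.

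We first collect some annealed estimates. The $n$th iterate of $g$ is $g_n(s)=\E[1-(1-s)^{|Y_n|}]$, so $q_n=g_n(1)$. Define
\[
h(s):=s^{-1}\E\big[\min(1,sZ)^2\big].
\]
Since $sh(s)$ is nondecreasing and $h(s)/s$ is nonincreasing, $h(s)\asymp h(s')$ whenever $s\asymp s'$.

\begin{lemma}\label{lem:eps}
The function $\eps$ is increasing, with $\eps(0+)=0$ and $\eps(1)<1$, and $\eps(s)/s$ is nonincreasing. Furthermore, for $s\in(0,1]$,
\begin{enumerate}
\item[$(a)$] $s\eps'(s)=s^{-1}\P[\Bin(Z,p_cs)\ge2]\asymp h(s)$;
\item[$(b)$] $\eps(s)\le1-g'(s)\le2\eps(s)$, and $\eps(s)\asymp\E[Z\min(1,sZ)]$;
\item[$(c)$] $\sum_{i\ge0}h(2^{-i})\le4\mu$;
\item[$(d)$] $1-n\eps(s)\le g_n(s)/s\le(1+n\eps(s))^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta:=\Bin(Z,p_cs)$. Then $\E[\zeta]=s$, $\P[\zeta\ge1]=g(s)$ and $\P[\zeta=1]=sg'(s)$. Hence
\[
0<s\eps'(s)=\frac{g(s)}s-g'(s)=\frac{\P[\zeta\ge2]}s\le\frac{\E[(\zeta-1)^+]}s=\eps(s).
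\]
This gives both monotonicity claims, and also the first half of $(b)$, because $1-g'=\eps+s\eps'$. The values at the endpoints follow from $g'(0)=1$ and $g(1)>0$.

Uniformly in integers $z\ge2$, we have
\[
\P[\Bin(z,p_cs)\ge2]\asymp\min(1,sz)^2,\qquad 1-(1-p_cs)^{z-1}\asymp\min(1,sz).
\]
Since $1-g'(s)=p_c\E[Z(1-(1-p_cs)^{Z-1})]$, taking expectations finishes $(a)$ and $(b)$. The contribution of $\{Z=1\}$ is absorbed in the constants because $\P[Z\ge2]>0$.

For $(c)$, split the sum at $2^i=z$ to see that $\sum_i2^i\min(1,2^{-i}z)^2\le4z$. For $(d)$, note that for $0<u\le s$ we have $g(u)\ge u(1-\eps(s))$ and
\[
\frac1{g(u)}\ge\frac{1+\eps(u)}u\ge\frac1u+\frac{\eps(s)}s,
\]
and iterate.
\end{proof}

In particular $q_n=O(1/n)$, and
\begin{equation}\label{eq:q-ratio}
q_{n+1}/q_n=1-\eps(q_n)\quad\text{increases from $q_1$ to $1$}.
\end{equation}

\begin{lemma}\label{lem:conditions}
Condition \eqref{C} is equivalent to $\eps(s)\log(1/s)\to0$ as $s\to0$, and \eqref{A} $\Rightarrow$ \eqref{C} $\Rightarrow$ \eqref{B}. Condition \eqref{B} holds whenever $\P[Z>x]=o(1/(x\log x))$, but it fails for some $Z$ with $1<\mu<\infty$.
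\end{lemma}

\begin{proof}
The equivalence follows from Lemma \ref{lem:eps}$(b)$ and
\[
\E[Z;Z>1/s]\le\E[Z\min(1,sZ)]\le\mu s^{1/2}+\E[Z;Z>s^{-1/2}].
\]
Condition \eqref{A} implies \eqref{C} because $\E[Z;Z>x]\log x\le\E[Z\log Z;Z>x]$. Condition \eqref{C} implies \eqref{B} because $s^{\eps(s)}\eps(s)\le\eps(s^{1+\eps(s)})\le\eps(s)$.

If $\P[Z>x]=o(1/(x\log x))$, then $h(s)=2s\int_0^{1/s}x\P[Z>x]\,dx=o(1/\log(1/s))$. By Lemma \ref{lem:eps}$(a)$,
\[
\eps(s)-\eps(s^{1+\eps(s)})\asymp\int_{s^{1+\eps(s)}}^sh(u)\,\frac{du}u=o(\eps(s)).
\]

Finally, let $z_i:=2^{3^i}$, let $\P[Z=z_i]=2^{-i}/z_i$ for $i\ge1$, and put the remaining mass at $1$. At $s=1/z_i$ we have $\eps(s)\asymp2^{-i}$, so $s^{1+\eps(s)}\le s/2$ for large $i$. But $\eps(s)-\eps(s/2)\asymp h(s)\ge2^{-i}$, so \eqref{B} fails.
\end{proof}

We next record the properties of $c_n$, $V$ and $m(n)$ that we will use. Since $x_n\uparrow1$ and $\phi$ is convex, the ratios $c_{n+1}/c_n=(1-\phi(x_{n+1}))/(1-x_{n+1})$ exceed $1$ and increase to $\mu$. Thus $c_n\mu^{-n}$ is nonincreasing, $\log c_n\sim n\log\mu$, and for large $n$
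\begin{equation}\label{eq:c-ratio}
\frac{c_{n+1}}{\mu c_n}=1-\eps(\mu/c_{n+1}).
\end{equation}
Letting $k\to\infty$ in the decomposition of $Z_{n+k}$ over $\TT_n$, and in the identity $\E[x_{n+k}^{Z_k}]=x_n$, gives
\begin{equation}\label{eq:V}
V=\mu^{-n}\sum_{v\in\TT_n}V(v),\qquad \E\big[1-e^{-V/\mu^n}\big]=\frac1{c_n}.
\end{equation}

The quantity $c_kq_{n-k}$ increases with $k$, by a factor of at most $1/\kappa$ at each step, where $\kappa:=q_1/\mu$. It exceeds $1$ at $k=n$, and for fixed $k$ it tends to $0$ as $n\to\infty$. Therefore
\begin{equation}\label{eq:m-facts}
\kappa\le c_mq_{n-m}\le1,\qquad m\to\infty,\qquad n-m\to\infty,\qquad m\log\mu\sim\log\frac1{q_{n-m}}.
\end{equation}
The monotonicity of $(c_k)$ and $(q_k)$ also gives $m(n+1)-m(n)\in\{0,1\}$. So $a_{n+1}/a_n$ is either $q_{n+1-m}/q_{n-m}$ or $c_{m+1}/(\mu c_m)$, and
\begin{equation}\label{eq:a-facts}
a_n\asymp\mu^{-m}\to0,\qquad a_{n+1}/a_n\to1.
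\end{equation}

\section{Quenched results}

\subsection{Martingale increments}

For $0\le k\le n$ define
\[
\pi_{k,n}(r):=\P[|Y_n|=r\mid\T_k].
\]
This is a martingale in $k$, which starts at the annealed law of $|Y_n|$ and ends at the quenched law. To bound its increments, mark each vertex of $Y_{k+1}$ independently with probability $s\in(0,1]$, let $N$ be the number of marked vertices, and set
\[
\Delta_{k,s}(r):=\P[N=r\mid\T_{k+1}]-\P[N=r\mid\T_k].
\]
Further thinning is a Markov kernel, so $\norm{\Delta_{k,s}}$ is nondecreasing in $s$.

\begin{lemma}\label{lem:compound}
For $0\le k<n$,
\begin{align}
\norm{\pi_{k+1,n}-\pi_{k,n}}&\le\norm{\Delta_{k,q_{n-k-1}}},\label{eq:contract}\\
\sum_{r\ge1}\big|\pi_{k,n}(r)-W_kq_{n-k}\nu_{n-k}(r)\big|&\le2q_{n-k}^2\,\E_\TT[|Y_k|^2].\label{eq:single}
\end{align}
\end{lemma}

\begin{proof}
For $k\le n$, let $N_k$ count the vertices of $Y_k$ that have a descendant in $Y_n$. Given $\T_k$ and $Y_k$, it has law $\Bin(|Y_k|,q_{n-k})$, and the vertices it counts contribute independent amounts with law $\nu_{n-k}$. Hence
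\begin{equation}\label{eq:compound}
\pi_{k,n}=\sum_{j\ge0}\P[N_k=j\mid\T_k]\,\nu_{n-k}^{*j}.
\end{equation}
Apply this at level $k+1$ and subtract the conditional expectation given $\T_k$. The result is $\pi_{k+1,n}-\pi_{k,n}=\sum_j\Delta_{k,q_{n-k-1}}(j)\,\nu_{n-k-1}^{*j}$, which proves \eqref{eq:contract}.

Since $\E[N_k\mid\T_k]=W_kq_{n-k}$, formula \eqref{eq:compound} bounds the left side of \eqref{eq:single} by
\[
\E[N_k;N_k\ge2\mid\T_k]+\P[N_k\ge2\mid\T_k]\le2\E[N_k(N_k-1)\mid\T_k]\le2q_{n-k}^2\E_\TT[|Y_k|^2].\qedhere
\]
\end{proof}

We use the Efron-Stein inequality in the following form \cite[Theorem 3.1]{blm}. If $F$ is a bounded function of finitely many independent variables $(\xi_v)$, and each $F^v$ is a bounded function of the variables other than $\xi_v$, then $\Var[F]\le\sum_v\E[(F-F^v)^2]$.

\begin{lemma}\label{lem:one-level}
For all $k\ge0$ and $s\in(0,1]$,
\begin{enumerate}
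\item[$(a)$] $\E\big[\norm{\Delta_{k,s}}_2^2\bigm|\T_k\big]\le4Z_k\mu^{-2k}s\,h(s)$;
\item[$(b)$] $\norm{\Delta_{k,s}}^3\le64(W_k+W_{k+1})\,s\,\norm{\Delta_{k,s}}_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Given $\T_k$, the vector $F:=(\P[N=r\mid\T_{k+1}])_{r\ge0}$ is a function of the independent offspring numbers $(\xi_v)_{v\in\TT_k}$. Let $F^v$ be its value when $\xi_v$ is replaced by $0$. Deleting the children of $v$ changes $N$ only if $v\in Y_k$ and some child of $v$ is marked. Therefore
\[
\norm{F-F^v}_2\le\norm{F-F^v}\le2\mu^{-k}\min(1,s\xi_v).
\]
Apply the Efron-Stein inequality to each coordinate of $F$ and sum over the coordinates.

$(b)$ Write $\Delta=\Delta_{k,s}$, which we may assume is nonzero, and $A:=(W_k+W_{k+1})s$. Then $\sum_r\Delta(r)=0$ and $\sum_rr|\Delta(r)|\le A$. For any real $R>0$, use Cauchy-Schwarz on $1\le r\le R$ to get
\[
\norm\Delta\le2\sum_{r\ge1}|\Delta(r)|\le2\sqrt R\,\norm\Delta_2+2A/R.
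\]
Take $R=(A/\norm\Delta_2)^{2/3}$.
\end{proof}

The finiteness of the mean, in the form of Lemma \ref{lem:eps}$(c)$, now gives an almost sure bound.

\begin{proposition}\label{pr:increments}
For each $\delta>0$, almost surely,
\[
\lim_{k\to\infty}\ \sup_{\delta/c_k\le s\le1}\ \frac{\norm{\Delta_{k,s}}}{\mu^{-k}(c_ks)^{5/6}}=0.
\]
In particular, $\norm{\Delta_{k,1}}=O(\mu^{-k/6})$ almost surely.
\end{proposition}

\begin{proof}
For $s=2^{-i}$ with $i\ge0$, put
\[
U_{k,i}:=\frac{\norm{\Delta_{k,s}}_2^2}{Z_k\mu^{-2k}s\,(c_ks)^{1/2}},
\]
with $U_{k,i}:=0$ if $Z_k=0$. Since $c_{k+1}/c_k\ge c_1/c_0>1$, Lemmas \ref{lem:one-level}$(a)$ and \ref{lem:eps}$(c)$ give
\[
\E\sum_{i\ge0}\ \sum_{k:\,c_k2^{-i}\ge\delta}U_{k,i}\le4\sum_{i\ge0}h(2^{-i})\sum_{k:\,c_k2^{-i}\ge\delta}(c_k2^{-i})^{-1/2}\le C\delta^{-1/2}.
\]
So $\max\{U_{k,i}:c_k2^{-i}\ge\delta\}\to0$ almost surely as $k\to\infty$. Since $Z_k+Z_{k+1}=O(c_k)$, Lemma \ref{lem:one-level}$(b)$ shows that
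\[
\norm{\Delta_{k,s}}^3=O(1)\,\mu^{-3k}(c_ks)^{5/2}\,U_{k,i},
\]
uniformly in $k$ and $i$. This is the claim for $s$ of the form $2^{-i}$. For other $s$, round up to the next such value and use monotonicity. The last statement follows from $c_k\le c_0\mu^k$.
\end{proof}

\begin{proposition}\label{pr:compare}
Fix an integer $L\ge0$, and let $\ell:=m(n)-L$. Almost surely,
\begin{equation}\label{eq:telescope}
\sum_{k=\ell}^{n-1}\norm{\pi_{k+1,n}-\pi_{k,n}}=o(a_n)
\end{equation}
and
\begin{equation}\label{eq:compare}
\limsup_{n\to\infty}\sum_{r\ge1}\left|\frac{\P_\TT[|Y_n|=r]}{a_n}-V\nu_{n-\ell}(r)\right|\le2V^2\mu^{-L}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:q-ratio}, $q_i/q_j\le C\mu^{(j-i)/10}$ for all $i\le j$. Also $\kappa^{L+1}\le c_\ell q_{n-\ell}\le1$. Hence, for $\ell\le k<n$,
\[
\kappa^{L+1}\le c_kq_{n-k-1}\le C\mu^{11(k-\ell)/10}.
\]
Since $\ell\to\infty$, we may use \eqref{eq:contract} and Proposition \ref{pr:increments} with $\delta=\kappa^{L+1}$ to bound the sum in \eqref{eq:telescope} by
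\[
o(1)\sum_{k\ge\ell}\mu^{-k}\mu^{11(k-\ell)/12}=o(\mu^{-\ell}).
\]
This is $o(a_n)$ by \eqref{eq:a-facts}.

Because $L$ is fixed, $c_\ell\mu^{-\ell}q_{n-\ell}\sim a_n$. Thus
\[
W_\ell q_{n-\ell}=(V+o(1))a_n,\qquad Z_\ell q_{n-\ell}=(V+o(1))\mu^\ell a_n\le(V+o(1))\mu^{-L}.
\]
Now use \eqref{eq:single} at level $\ell$, with the bound $\E_\TT[|Y_\ell|^2]\le Z_\ell\E_\TT[|Y_\ell|]=Z_\ell W_\ell$. We get
\[
\sum_{r\ge1}|\pi_{\ell,n}(r)-Va_n\nu_{n-\ell}(r)|\le(2V^2\mu^{-L}+o(1))\,a_n.
\]
By \eqref{eq:telescope} we may replace $\pi_{\ell,n}$ with the quenched law $\pi_{n,n}$.
\end{proof}

\subsection{Survival probabilities}

\begin{thm}\label{thm:surv}
Almost surely, $q_n^\TT/a_n\to V$ and $q_n^\TT/q_n\to W$.
\end{thm}

\begin{proof}
By \eqref{eq:compare}, $\limsup|q_n^\TT/a_n-V|\le2V^2\mu^{-L}$ for every $L$. This proves the first claim.

The second claim is trivial for finite trees. For a.e.\ infinite tree, the first claim says that $q_n^\TT\sim W_mq_{n-m}$. Suppose that \eqref{A} holds. Then $m\,\eps(q_{n-m})\to0$ by Lemma \ref{lem:conditions} and \eqref{eq:m-facts}. Lemma \ref{lem:eps}$(d)$ gives $q_n=g_m(q_{n-m})\sim q_{n-m}$, and so $q_n^\TT/q_n\to W$.

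Suppose that \eqref{A} fails, so that $W=0$. Then $\E[V]=\infty$: otherwise \eqref{eq:V} would give $V=\lim\E[V\mid\T_n]=\lim W_n\E[V]=0$ almost surely. If $a_n/q_n\ge\delta>0$ along a subsequence, then Fatou's lemma and $\E[q_n^\TT]=q_n$ would give $\delta\E[V]\le1$. Hence $a_n/q_n\to0$, and $q_n^\TT/q_n\to0=W$.
\end{proof}

\subsection{Conditioned survival}

\begin{thm}\label{thm:cond}
For a.e.\ infinite $\TT$ we have $\norm{\nu_n^\TT-\nu_{n-m(n)}}\to0$. If \eqref{B} holds then $\norm{\nu_n^\TT-\nu_n}\to0$, and otherwise $\limsup\dK(\nu_n^\TT,\nu_n)>0$.
\end{thm}

In view of Proposition \ref{pr:compare}, what remains is to understand how $\nu_j$ varies with $j$. This takes two annealed lemmas.

\begin{lemma}\label{lem:nu}
For $j<n$ there is a number $\beta=\beta_{j,n}\in(0,1)$ such that
\[
\norm{\nu_n-\nu_j}\le2\beta,\qquad \dK(\nu_n,\nu_j)\ge\frac\beta4,\qquad \log\frac1{1-\beta}\asymp\log\frac{\eps(q_j)}{\eps(q_n)}.
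\]
\end{lemma}

\begin{proof}
Under $\P[\,\cdot\mid|Y_n|>0]$, let $N\ge1$ be the number of vertices of $Y_{n-j}$ with a descendant in $Y_n$, and let $\beta$ be the probability that $N\ge2$. As in \eqref{eq:compound}, $\nu_n$ is the law of a sum of $N$ independent variables with law $\nu_j$. This gives the first bound.

Let $F$ be the distribution function of $\nu_j$, and let $y$ be the least integer with $F(y)\ge1/2$. If a sum of two or more positive integers is at most $y$, then the first two terms are at most $y-1$. So
\[
\nu_n([1,y])\le(1-\beta)F(y)+\beta F(y-1)^2\le F(y)-\beta/4,
\]
which is the second bound.

The event $N=1$ means that the ancestors of $Y_n$ form a single path down to depth $n-j$. Decomposing repeatedly at the root, with $\zeta_i:=\Bin(Z,p_cq_i)$, we find
\[
1-\beta=\prod_{i=j}^{n-1}\P[\zeta_i=1\mid\zeta_i\ge1].
\]
The $i$th factor equals $q_ig'(q_i)/g(q_i)\ge g'(1)>0$. Its distance from $1$ is $\P[\zeta_i\ge2]/q_{i+1}\asymp h(q_i)$, by Lemma \ref{lem:eps}$(a)$. Hence $-\log(1-\beta)\asymp\sum_{i=j}^{n-1}h(q_i)$. On the other hand, Lemma \ref{lem:eps} and \eqref{eq:q-ratio} give
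\[
\log\frac{\eps(q_i)}{\eps(q_{i+1})}=\int_{q_{i+1}}^{q_i}\frac{s\eps'(s)}{\eps(s)}\,\frac{ds}s\asymp\frac{h(q_i)}{\eps(q_i)}\log\frac{q_i}{q_{i+1}}\asymp h(q_i).
\]
Summing over $i$ proves the third claim.
\end{proof}

\begin{lemma}\label{lem:B}
Condition \eqref{B} holds if and only if $\eps(q_n)\sim\eps(q_{n-m(n)})$.
\end{lemma}

\begin{proof}
Assume \eqref{B}, and put $s:=q_{n-m}$. By \eqref{eq:q-ratio} and \eqref{eq:m-facts}, there is a fixed integer $J$ such that $q_n\ge s(1-\eps(s))^m\ge s^{1+J\eps(s)}$ for large $n$. Let $u_0:=s$ and $u_{i+1}:=u_i^{1+\eps(u_i)}$. By \eqref{B}, $\eps(u_i)\sim\eps(s)$ for each $i\le2J$. So for large $n$,
\[
u_{2J}\le s^{(1+\eps(s)/2)^{2J}}\le s^{1+J\eps(s)}\le q_n\le s,
\]
and monotonicity gives $\eps(q_n)\sim\eps(s)$.

Conversely, assume $\eps(q_n)\sim\eps(q_{n-m})$. The sequence $n-m(n)$ tends to infinity by steps of size $0$ or $1$, so it takes every large value $j$. By \eqref{eq:m-facts} and monotonicity, it follows that $\eps(q_{j+i})\sim\eps(q_j)$ as $j\to\infty$, uniformly in $0\le i\le c\log(1/q_j)$. Applying this a bounded number of times extends it to $i=\lceil3\log(1/q_j)\rceil$. For this $i$ and large $j$,
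\[
q_{j+i}\le q_je^{-i\eps(q_{j+i})}\le q_j^{1+2\eps(q_j)}.
\]
If $q_j\le s\le q_{j-1}$, then $\eps(q_j)\le\eps(s)\le\eps(q_j)q_{j-1}/q_j$, so $\eps(s)\sim\eps(q_j)$. Hence $q_{j+i}\le s^{1+\eps(s)}\le s$ for large $j$, and \eqref{B} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
Since $\eps(q_{j+1})\sim\eps(q_j)$, Lemma \ref{lem:nu} shows that $\norm{\nu_{j+1}-\nu_j}\to0$. We may therefore replace $\nu_{n-\ell}$ with $\nu_{n-m}$ in \eqref{eq:compare}. Letting $L\to\infty$ gives
\[
\norm{(q_n^\TT/a_n)\,\nu_n^\TT-V\nu_{n-m}}\to0.
\]
As $q_n^\TT/a_n\to V>0$, the first claim follows. By Lemmas \ref{lem:nu} and \ref{lem:B}, $\norm{\nu_n-\nu_{n-m}}\to0$ if \eqref{B} holds, and $\limsup\dK(\nu_n,\nu_{n-m})>0$ if it does not.
\end{proof}

When the variance is finite, the same estimates give a rate of convergence.

\begin{proposition}\label{pr:rate}
If $\E[Z^2]<\infty$, then for a.e.\ infinite $\TT$,
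\[
|q_n^\TT/q_n-W|+\norm{\nu_n^\TT-\nu_n}=O(n^{-1}\log^2n).
\]
\end{proposition}

\begin{proof}
The variables $S_k:=\E_\TT[|Y_k|^2]$ satisfy $\E[S_{k+1}\mid\T_k]=S_k+\Var[\Zt]\,W_k$, so they form a submartingale with mean $1+k\Var[\Zt]$. Doob's inequality gives $\P[\max_{k\le2^i}S_k>4^i]\le C2^{-i}$, and hence $S_k=O(k^2)$ almost surely. Also $\E[(W_k-W)^2]\le C\mu^{-k}$, and hence $W_k-W=O(\mu^{-k/3})$ almost surely.

Take $k:=\lceil12\log n/\log\mu\rceil$. By \eqref{eq:contract} and Proposition \ref{pr:increments}, $\norm{\pi_{n,n}-\pi_{k,n}}=O(\mu^{-k/6})=O(n^{-2})$. Combining this with \eqref{eq:single} yields
\[
\norm{q_n^\TT\nu_n^\TT-Wq_{n-k}\nu_{n-k}}=O(k^2n^{-2}).
\]
Taking expectations in \eqref{eq:single} yields $\norm{q_n\nu_n-q_{n-k}\nu_{n-k}}=O(kn^{-2})$. Since $q_n\asymp1/n$ by \cite{kns}, we obtain $\norm{(q_n^\TT/q_n)\nu_n^\TT-W\nu_n}=O(k^2/n)$. As $W>0$, both bounds follow.
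\end{proof}

\subsection{Incipient infinite cluster}

With Theorem \ref{thm:surv} in hand, the construction of the IIC in \cite{michelen} goes through with $V$ in place of $W$.

\begin{lemma}\label{lem:constr}
For a.e.\ infinite $\TT$, every $n$, and every subtree $t$ of $\TT[n]$ containing the root,
\[
\lim_{M\to\infty}\P_\TT\big[\CC[n]=t\bigm||Y_M|>0\big]=\frac{\sum_{v\in t_n}V(v)}V\,\P_\TT[\CC[n]=t],
\]
where $t_n:=t\cap\TT_n$. These limits are the marginals of a unique probability measure on infinite subtrees of $\TT$, the law of the quenched IIC. In particular,
\begin{equation}\label{eq:rhoT}
\rho_n^\TT(r)=\frac1V\sum_{v\in\TT_n}V(v)\,\P_\TT[v\in Y_n,\ |Y_n|=r].
\end{equation}
\end{lemma}

\begin{proof}
Almost surely, Theorem \ref{thm:surv} holds for all of the countably many trees $\TT(v)$. By \eqref{eq:a-facts}, as $M\to\infty$,
\[
\P_\TT\big[|Y_M|>0\bigm|\CC[n]=t\big]=1-\prod_{v\in t_n}\big(1-q_{M-n}^{\TT(v)}\big)=a_M\Big(\sum_{v\in t_n}V(v)+o(1)\Big).
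\]
Bayes' rule and $q_M^\TT\sim Va_M$ give the limit. There are finitely many $t$ for each $n$, so the limits are consistent probability measures, and they vanish when $t_n$ is empty. Kolmogorov's extension theorem now applies.
\end{proof}

\begin{thm}\label{thm:IIC}
If \eqref{C} holds, then $\norm{\rho_n^\TT-\rho_n}\to0$ for a.e.\ infinite $\TT$. Otherwise $\limsup\dK(\rho_n^\TT,\rho_n)>0$ for a.e.\ infinite $\TT$.
\end{thm}

We will compare both laws with the size-biased quenched law
\[
\sigma_n(r):=\frac{r\,\P_\TT[|Y_n|=r]}{W_n}.
\]
To control tails we use the function $\chi_s(r):=(1-(1-s)^r)/(rs)$ on $r\ge1$. It satisfies
\begin{equation}\label{eq:chi}
(1-rs/2)^+\le\chi_s(r)\le\min(1,1/(rs)),
\end{equation}
and its means are
\begin{equation}\label{eq:chi-mean}
\sum_r\rho_n(r)\chi_s(r)=\frac{g_n(s)}s,\qquad \sum_r\sigma_n(r)\chi_s(r)=\frac{\E_\TT[1-(1-s)^{|Y_n|}]}{sW_n}.
\end{equation}

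We also use the classical description of the annealed IIC by immigration \cite{kesten,lpp}. For $y,r\ge1$ let
\[
K(y,r):=\frac ry\,\P[\Zt_1+\cdots+\Zt_y=r],
\]
where the $\Zt_i$ are independent copies of $\Zt$. Then $K$ is a Markov kernel and $\rho_n=K^n(1,\cdot)$. If $f$ is the generating function of $\Zt$, then $K(y,\cdot)$ has generating function $xf'(x)f(x)^{y-1}$. So if $(X_j)$ is a chain with kernel $K$, then $X_j-1$ is a branching process with offspring variable $\Zt$ and i.i.d.\ immigration $(I_j)$, where $\E[(1-s)^{I_j}]=g'(s)$. By Lemma \ref{lem:eps}$(b)$, for $b\ge1$,
\begin{equation}\label{eq:immigration}
\P[I_j>b]\le2\E[1-(1-1/b)^{I_j}]\le4\eps(1/b).
\end{equation}

The next lemma says that this chain forgets its starting point. Its proof uses the standard device of extracting a Bernoulli part from a lattice variable.

\begin{lemma}\label{lem:forget}
For all $y,n\ge1$ and $s\in(0,1]$,
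\[
\norm{K^n(y,\cdot)-\rho_n}\le\frac4{1+(n-1)\eps(s)}+Cy\sqrt s.
\]
\end{lemma}

\begin{proof}
Start the chain from $X_0=1$. Then $K^n(y,\cdot)$ is the law of $X_n+A$, where $A$ counts the descendants of $y-1$ additional individuals. The variable $A$ is independent of the chain and has mean $y-1$. By \eqref{eq:chi}, \eqref{eq:chi-mean} and Lemma \ref{lem:eps}$(d)$,
\[
\P[X_{n-1}\le1/s]\le\frac2{1+(n-1)\eps(s)}.
\]

Now condition on $X_{n-1}=x>1/s$. Then $X_n$ is the sum of $x-1$ independent copies of $\Zt$ and another independent variable. The law of $\Zt$ charges both $0$ and $1$, so it is a mixture in which the law $\Bin(1,1/2)$ has some weight $\eta>0$. The number $J$ of summands drawn from this component has law $\Bin(x-1,\eta)$. By unimodality, shifting $\Bin(J,1/2)$ by one changes it in norm by twice its largest atom, which is at most $2(J+1)^{-1/2}$. Since $\E[1/(J+1)]\le1/(\eta x)$, a shift by one changes the conditional law of $X_n$ by at most $2\sqrt{s/\eta}$. A shift by $A$ therefore changes it by at most $2\E[A]\sqrt{s/\eta}$.
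\end{proof}

For the rest of the section, put $b_k:=\mu^{k/24}$. We use \eqref{C} in the form $\eps(s)\log(1/s)\to0$.

\begin{lemma}\label{lem:tight}
Assume \eqref{C}. Then $\rho_k([1,3b_k])\to1$, and $\sigma_k([1,3b_k])\to1$ for a.e.\ infinite $\TT$.
\end{lemma}

\begin{proof}
Let $j$ be the least integer with $q_j\le1/b_k$, and let $s:=q_j$. Then $s\sim1/b_k$ by \eqref{eq:q-ratio}. By \eqref{eq:chi}, it suffices to show that the mean of $\chi_s$ has lower limit at least $1$ under each of the two laws. Condition \eqref{C} gives $k\eps(s)\to0$, so $g_k(s)\sim s$. This settles the case of $\rho_k$.

Let $n:=k+j$. For large $k$ we have $c_kq_j>1$, and so $m=m(n)<k$. By \eqref{eq:telescope} and Theorem \ref{thm:surv},
\[
\E_\TT[1-(1-s)^{|Y_k|}]=1-\pi_{k,n}(0)=q_n^\TT+o(a_n)\sim Va_n.
\]
Since $c_m\mu^{-m}\ge c_k\mu^{-k}$ and $q_{n-m}\ge q_n=g_k(s)$, we have
\[
Va_n\ge Vc_k\mu^{-k}g_k(s)\sim sW_k.
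\]
The claim for $\sigma_k$ now follows from \eqref{eq:chi-mean}.
\end{proof}

We next choose an intermediate level. It has to be early enough to be forgotten by time $n$, and late enough that no immigration after it is large compared with the tree.

\begin{lemma}\label{lem:level}
Assume \eqref{C}. There are integers $k=k(n)\to\infty$ with $k=o(n)$ such that
\[
n\eps(\mu^{-k})\to\infty\qquad\text{and}\qquad\sum_{j=k}^n\eps(1/b_j)\to0.
\]
\end{lemma}

\begin{proof}
Fix $D>0$, and for large $n$ let $k$ be the largest integer with $n\eps(\mu^{-k})\ge D$. Then $k\to\infty$ because $\eps>0$, and $k=o(n)$ by \eqref{C}. For $\theta\in(0,1)$, splitting the sum at $24(k+1)$ and at $\theta n$ gives
\[
\sum_{j=k}^n\eps(1/b_j)\le24(k+1)\,\eps(\mu^{-k/24})+\theta D+n\,\eps(\mu^{-\theta n/24}).
\]
By \eqref{C} the right side tends to $\theta D$. As $\theta$ is arbitrary, the sum tends to $0$ for each fixed $D$. Now let $D$ tend to infinity sufficiently slowly with $n$.
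\end{proof}

\begin{proposition}\label{pr:sigma}
Assume \eqref{C}. Then $\norm{\sigma_n-\rho_n}\to0$ for a.e.\ infinite $\TT$.
\end{proposition}

\begin{proof}
Take $k=k(n)$ from Lemma \ref{lem:level}. Lemma \ref{lem:forget} with $s=\mu^{-k}$ shows that $\norm{K^{n-k}(y,\cdot)-\rho_{n-k}}\to0$ uniformly in $y\le3b_k$. By Lemma \ref{lem:tight}, both $\sigma_kK^{n-k}$ and $\rho_kK^{n-k}=\rho_n$ are then within $o(1)$ of $\rho_{n-k}$. So it is enough to prove that
\begin{equation}\label{eq:need}
\norm{\sigma_kK^{n-k}-\sigma_n}\to0.
\end{equation}

Fix $\TT$. Let $(X_j)_{j\ge k}$ be a chain with kernel $K$ such that $X_k$ has law $\sigma_k$, and let $I_j$ be the immigration between times $j$ and $j+1$. Kill the chain at time $j+1$ if $X_{j+1}>b_j^2$, and let $\lambda_j$ be the sub-probability law of the killed chain at time $j$.

We first show that killing is unlikely. Replace $X_k$ by $\min(X_k,\lfloor3b_k\rfloor)$ and each $I_j$ by $\min(I_j,\lfloor b_j\rfloor)$. By criticality, the modified process has mean at most $3b_k+\sum_{i=k}^jb_i\le Cb_j$ at time $j+1$. Markov's inequality and \eqref{eq:immigration} then give
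\begin{equation}\label{eq:killed}
\norm{\sigma_kK^{n-k}-\lambda_n}\le\sigma_k((3b_k,\infty))+4\sum_{j=k}^{n-1}\eps(1/b_j)+\sum_{j\ge k}\frac C{b_j}\to0,
\end{equation}
by Lemmas \ref{lem:tight} and \ref{lem:level}.

Next we compare $\lambda_n$ with $\sigma_n$. By the definition of $K$, we have $W_j(\sigma_jK)(r)=r\,\P[|Y_{j+1}|=r\mid\T_j]$, and so
\[
W_{j+1}\sigma_{j+1}(r)-W_j(\sigma_jK)(r)=r\,\Delta_{j,1}(r).
\]
Since $\lambda_{j+1}$ is the restriction of $\lambda_jK$ to $[1,b_j^2]$, it follows that
\[
\norm{(W_k\lambda_{j+1}-W_{j+1}\sigma_{j+1})^+}\le\norm{(W_k\lambda_j-W_j\sigma_j)^+}+b_j^2\norm{\Delta_{j,1}}.
\]
The last term is $O(\mu^{-j/12})$ by Proposition \ref{pr:increments}, and $\lambda_k=\sigma_k$. Hence
\[
\norm{(W_k\lambda_n-W_n\sigma_n)^+}=O(\mu^{-k/12}).
\]
Since $W_j\sim Vc_j\mu^{-j}$, we have $W_k=\mu^{o(k)}$ and $\limsup W_n/W_k\le1$. Dividing by $W_k$ thus gives $\norm{(\lambda_n-\sigma_n)^+}\to0$. Together with \eqref{eq:killed}, this shows that $\norm{(\sigma_kK^{n-k}-\sigma_n)^+}\to0$. Both measures have mass one, so \eqref{eq:need} follows.
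\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IIC}]
Assume \eqref{C}. By Proposition \ref{pr:sigma}, it suffices to show that $\norm{(\sigma_n-\rho_n^\TT)^+}\to0$. The weights $V(v)$ in \eqref{eq:rhoT} may have infinite mean, so we truncate them. Let $j:=\lfloor n/4\rfloor$ and define
\begin{align*}
\widehat V(v)&:=\mu^j\big(1-e^{-V(v)/\mu^j}\big)\le\min(V(v),\mu^j),\\
\omega_n(r)&:=\sum_{v\in\TT_n}\widehat V(v)\,\P_\TT[v\in Y_n,\ |Y_n|=r]\le V\rho_n^\TT(r).
\end{align*}
The probabilities in this sum are $\T_n$-measurable, and for each $v$ their sum over $r$ is $\mu^{-n}$. Given $\T_n$, the $\widehat V(v)$ are independent, with mean $d_j:=\mu^j/c_j$ by \eqref{eq:V}. Therefore $\E[\omega_n(r)\mid\T_n]=d_jW_n\sigma_n(r)$, read as $0$ if $Z_n=0$, and
\[
\E\big[\norm{\omega_n-d_jW_n\sigma_n}_2^2\big]\le\mu^{2j}\,\E[Z_n]\,\mu^{-2n}\le\mu^{-n/2}.
\]
By Cauchy-Schwarz, the expectation of
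\[
R_n:=\sum_{1\le r\le3b_n}|\omega_n(r)-d_jW_n\sigma_n(r)|
\]
is at most $(3b_n)^{1/2}\mu^{-n/4}$. This is summable, so $R_n\to0$ almost surely. By \eqref{eq:c-ratio},
\[
d_jW_n=\frac{Z_n}{c_n}\prod_{i=j}^{n-1}\big(1-\eps(\mu/c_{i+1})\big)\to V,
\]
because \eqref{C} gives $\eps(\mu/c_{i+1})=o(1/i)$. Using Lemma \ref{lem:tight}, we conclude that
\[
\norm{(\sigma_n-\rho_n^\TT)^+}\le\sigma_n((3b_n,\infty))+\frac{R_n+|d_jW_n-V|}V\to0.
\]

Now assume that \eqref{C} fails. Since $\eps$ is monotone, $\limsup n\eps(\mu^{-3n})>0$. Take $s=\mu^{-3n}$. By \eqref{eq:chi}, \eqref{eq:chi-mean} and Lemma \ref{lem:eps}$(d)$,
\[
\mu^{-n}+\rho_n((\mu^{2n},\infty))\ge\sum_r\rho_n(r)(1-\chi_s(r))=1-\frac{g_n(s)}s\ge\frac{n\eps(s)}{1+n\eps(s)}.
\]
So $\limsup\rho_n((\mu^{2n},\infty))>0$. On the other hand, $\rho_n^\TT$ is supported on $[1,Z_n]$, and almost surely $Z_n\le\mu^{2n}$ for all large $n$. Hence $\limsup\dK(\rho_n^\TT,\rho_n)>0$.
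\end{proof}

\end{document}
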